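\documentclass[prl,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Proof and critical couplings of the explosive transition to synchrony in networked chaotic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Explosive phase synchronization of chaotic units is known from simulations and from experiments with piecewise R\"ossler circuits. We prove that it occurs in the equations of those circuits, in the regime of weak instability and high gain, on large finite stars and on hub-dominated networks whose hub degrees may follow a power law. An incoherent and a phase-locked state coexist for all time, and in both the amplitudes of the nodes can follow independent chaotic itineraries. We obtain the forward and backward critical couplings in closed form. The transition of a star is of first order when a unit rotates more slowly than its third variable relaxes, and continuous when it rotates faster.
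\end{abstract}

\maketitle

A network of oscillators can pass from disorder to synchrony gradually, or in one irreversible jump. The second route, called explosive synchronization, has been reported in many settings \cite{reviews}. It was identified in heterogeneous networks of phase oscillators whose frequencies grow with their degrees \cite{gg}. Leyva {\it et al.} \cite{leyva} then observed it for chaotic units, by simulating piecewise R\"ossler systems on scale-free graphs and by building a star of six circuits.

The theory has since advanced mainly for phase oscillators, through mean-field equations \cite{coutinho} and the study of stars \cite{zou,vlasov,xu}. The closest results are those of Vlasov, Zou and Pereira \cite{vlasov}, who showed that the transition of an infinite Kuramoto star is discontinuous, and of Xu {\it et al.} \cite{xu}, who found its phase diagram in the presence of a phase lag. Both rely on the constants of motion of identical leaves \cite{ws} and on the Ott--Antonsen manifold \cite{oa}. Chaotic amplitudes perturb each phase differently and indefinitely, which destroys these structures. Phase descriptions of chaotic oscillators exist \cite{phase}, but to our knowledge the evidence for their explosive transition has remained numerical and experimental \cite{leyva,later}.

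In this Letter we prove that the transition takes place in the equations of Ref.~\cite{leyva}, in an asymptotic range of parameters, and we compute its thresholds and its order from the constants of one unit. The proof has two main ingredients. The first is a reduction of the circuit equations to a chaotic map and a phase equation, with errors bounded uniformly in time. The second shows that the incoherence of finitely many leaves survives forever under arbitrary small perturbations.

After a rescaling of time, the $N$ units of Ref.~\cite{leyva} obey
\begin{align}
\dot x_i&=\alpha_i(-\Gamma x_i-\beta y_i-\lambda z_i+I_i),\nonumber\\
\dot y_i&=\alpha_i(x_i-\nu y_i),\qquad
\dot z_i=\alpha_i[g(x_i)-z_i].
\label{model}
\end{align}
Here $g(x)=\mu(x-3)_+$, where $u_+=\max(u,0)$, and $I_i=\Gamma d\sum_j a_{ij}(x_j-x_i)$, where $a_{ij}$ is the adjacency matrix and $d>0$ the coupling strength. Frequencies are tied to the degrees $k_i$ by $\alpha_i=1+\varepsilon(k_i-1)$.

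Below the threshold $x=3$, an isolated unit spirals outward at the rate $\sigma=-(\Gamma+\nu)/2$. We fix $\Gamma,\lambda,\mu_0>0$ and $\beta>\Gamma^2$, take $\sigma>0$ small, and set $\mu=\mu_0/\sqrt\sigma$. The constants that matter are
\begin{gather}
\omega=\sqrt{\beta-\Gamma^2},\qquad \chi=\arctan\omega,\qquad T=2\pi/\omega,\nonumber\\
J=\frac{\Gamma\beta\sqrt{1+\omega^2}}{2\omega^2(1+\Gamma)},\qquad
c=\frac{8\sqrt\pi\,\lambda\mu_0(1+\Gamma)}{3\omega^{3/2}(1+\omega^2)}.
\end{gather}
The critical couplings will turn out to be
\begin{equation}
d_f=\frac{\varepsilon\omega}{J\sin\chi},\qquad
d_b=\frac{\varepsilon\omega}{J(\sin\chi+\cos2\chi)}.
\label{crit}
\end{equation}
We use the slow time $\tau=Jdt$ and the effective detuning $D=\varepsilon\omega/(Jd)-\sin\chi$. Thus $d<d_f$ means $D>0$, and $d>d_b$ means $D<\cos2\chi$.

To define phases, let $\Lambda$ be the root of $(\Lambda+\Gamma)(\Lambda+\nu)+\beta=0$ in the upper half plane, so that $\re\Lambda=\sigma$ and $\im\Lambda=\omega+O(\sigma)$. With $m=1+i(\Gamma+\sigma)/\im\Lambda$, put
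\begin{equation}
W_i=m\left[x_i+(\Lambda+\Gamma)y_i-\frac{\lambda z_i}{1+\Lambda}\right].
\end{equation}
The phase is $\phi_i=\arg W_i$, and the synchronization degree is $S(t)=|N^{-1}\sum_je^{i\phi_j}|$. Amplitudes are measured in units of the growth per turn, $U=3T\sigma$: the maximum of $x_i$ in a turn is written $3+UX_i$. All initial conditions satisfy $\bigl||W_i|-3\bigr|\le4U$ and $0\le z_i\le U$.

Our networks consist of hubs and of leaves, each leaf having a single link, to a hub. We admit stars, and also networks with any number of hubs that meet two conditions. First, hub $l$ has $n_l$ hub neighbors, with $|n_l-\vartheta k_l|\le1$. Second, any two hubs $l,l'$ share at least $s\max(n_l,n_{l'})$ hub neighbors. For an example, give many hubs weights $f_l\in[f_0,1]$, link them with probabilities $f_lf_{l'}$, and add leaves to meet the first condition. With high probability the second holds with $s=f_0^2/2$, and $k_l$ is asymptotically proportional to $f_l$. The hub degrees can therefore follow a power law over any number of decades.

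A small parameter $\eta$ specifies the regime:
\begin{equation}
k_l\ge\frac1\eta\ \text{ for all hubs},\qquad
\frac{\sigma^{3/2}}{\eta}\le\varepsilon\le\frac{\eta\sigma}{k_{\max}}.
\label{regime}
\end{equation}
On any given graph, the range of $\varepsilon$ is nonempty once $\sigma$ is small.

\medskip
\noindent{\bf Theorem.} {\it Fix $\delta,s>0$ and $D\ne0,\cos2\chi$. For every small enough $\vartheta>0$ there is $\eta>0$, independent of $N$, such that the following holds for Eqs.~(\ref{model}) on every admitted network, under conditions (\ref{regime}).

(i) If $d<d_f$, there is an open set of initial conditions for which $S(t)\le\delta$ for all $t\ge0$.

(ii) If $d>d_b$, there is an open set of initial conditions for which $S(t)\ge1-\delta$, and all phase differences are bounded, for all $t\ge0$.

(iii) Let $5\le c\le12$ and $\omega\le1.18$. Assign to each node its own infinite sequence of the intervals $E_0=[-1.1,-0.1]$ and $E_1=[0,0.8]$, with no two consecutive $E_0$. Each of the open sets above contains an initial condition for which the successive peaks $X_i$ of every node visit the assigned intervals.

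(iv) On a star, place the leaves at the quantiles of the Poisson density $\propto|e^{i\phi}-r_0|^{-2}$, where $\max(0,-D)<r_0<1$. If $r_0>|D|$, place the hub at $\phi=\chi+\arcsin(D/r_0)$. Let $r_*=D/\cos2\chi$. For $\omega<1$, after a transient, $S\le\delta$ forever if $r_0<r_*$, and $S\ge1-\delta$ forever if $r_0>r_*$. For $\omega>1$, after a transient, $S$ stays within $\delta$ of $\min\{1,\max(0,r_*)\}$. It does so forever if this value is $0$ or $1$, and for any prescribed span of $\tau$ otherwise. In (iv), $\eta$ also depends on $r_0$ and on that span.}
\medskip

According to Eq.~(\ref{crit}),
\begin{equation}
\frac{d_f}{d_b}=1+\frac{1-\omega^2}{\omega\sqrt{1+\omega^2}}.
\end{equation}
For $\omega<1$, parts (i) and (ii) thus give a hysteresis window $d_b<d<d_f$, independent of the hub degrees, in which $S\approx0$ and $S\approx1$ coexist. Part (iv) shows that on a star both of its ends are sharp. The seed $r_0$ that triggers the jump to synchrony tends to zero as $d\to d_f$, and below $d_b$ states arbitrarily close to synchrony collapse. For $\omega>1$ the window is absent, and $S$ rises continuously from $0$ at $d_f$ to $1$ at $d_b$. Part (iii) shows that both branches carry chaos, and that locking the phases leaves the amplitude itineraries free.

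The constants of Ref.~\cite{leyva}, $\Gamma=0.05$, $\beta=0.5$ and $\lambda=1$, give $\omega\approx0.705$. They fall on the first order side, with $d_b\approx26.4\,\varepsilon$ and $d_f\approx41.8\,\varepsilon$. The values $\mu=15$ and $\nu=-0.08$ ($R=100$) used there correspond to $c\approx10.3$, within the range of (iii).

We begin the proof with the amplitudes. The constants implied by $O(\cdot)$ never depend on time or on the network. Note that $d$ is of order $\varepsilon$, and that (\ref{regime}) gives $\sqrt\sigma\le\eta^2$ and $\alpha_i=1+O(\eta\sigma)$. With $B=(1+\Lambda)/m$, substitution in Eqs.~(\ref{model}) yields the exact relations
\begin{equation}
\dot W=\alpha\Big[\Lambda W-\frac{\lambda}{B}g(x)+mI\Big],\quad x=\re W+pz,
\label{W}
\end{equation}
where the node index is omitted and $p=\lambda\re(1/B)$. Up to $O(\sigma)$, one has $p=\lambda(1+\Gamma)/(1+\omega^2)$ and $\re B=(1+\Gamma)\omega^2/\beta$.

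As long as all $|x_j|\le4$, every input is $I=O(\eta\sigma)$. Follow one node through a turn, from $\phi=-\pi$ to $\pi$, starting with $|W|-3$ and $z$ of order $\sigma$. Suppose that the pulse area $G=\int g\,dt$ accumulated so far is at most $K\sigma$, for a large constant $K$. Then $|W|-3$ and $z$ remain $O(\sigma)$. Hence $g=O(\sqrt\sigma)$, $\dot\phi=\omega+O(\sqrt\sigma)$, and $x$ can exceed $3$ only in a window $|\phi|=O(\sqrt\sigma)$.

By Eq.~(\ref{W}), $g$ acts on $x$ through the kernel $pe^{-\alpha t}-\lambda\re(e^{\Lambda\alpha t}/B)$, which vanishes at $t=0$. Within the window the pulse therefore changes $x$ by only $O(\sigma^{3/2})$. So $x$ follows the free linear motion there up to $O(\eta\sigma)$:
\[
x=3+UX-\tfrac32\omega^2(t-t_0)^2+O(\eta\sigma),
\]
with $X$ bounded independently of $K$. Integration gives $pG=U[cX_+^{3/2}+O(\eta)]$. For large $K$ and small $\eta$, the bound $G\le K\sigma$ is thus never reached. The same bound covers an incomplete first turn.

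Up to $O(\eta\sigma)$, the pulse lowers $|W|$ by $pG$ and raises $pz$ by $pG$. The rest of the cycle raises $|W|$ by $U$ and multiplies $z$ by $b=e^{-T}$. Let $Y=pz/U\ge0$ at the entrance of the window, where $|W|-3=U[X-Y+O(\eta)]$. The values at the next peak are
\begin{align}
\hat X&=X+1-(1-b)(Y+cX_+^{3/2})+O(\eta),\nonumber\\
\hat Y&=b\,(Y+cX_+^{3/2})+O(\eta).
\label{map}
\end{align}
The exponent $3/2$ is the one familiar from grazing bifurcations \cite{grazing}.

This recursion has arbitrarily large bounded trapping regions. Take $X_1$ above the maximum of $X+2-(1-b)cX_+^{3/2}$, and $Y_1$ such that $b(Y_1+cX_1^{3/2})+1\le Y_1$. Then $X\le X_1$ and $Y\le Y_1$ are preserved. So is $X-Y\ge-Y_1-cX_1^{3/2}$, because $X-Y$ changes by $1-cX_+^{3/2}+O(\eta)$, which is positive when $X-Y<-Y_1$. We fix such a region containing the first peaks, and then take $\eta$ small. By induction,
\begin{equation}
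|W_i|=3+O(\sigma),\qquad z_i=O(\sigma)
\label{pinned}
\end{equation}
for all nodes and all $t\ge0$. In particular $|x_j|$ never reaches $4$.

Next we derive the phase equation. Each pulse shifts $\phi$ by a chaotic amount of order $\sigma$, far more than the coupling does. However, all pulses push $W$ in nearly the same direction, so one change of variable removes them. For $\Theta=\phi+(\im B/\re B)\ln(|W|/3)=\phi+O(\sigma)$, Eq.~(\ref{W}) gives
\[
\frac{\dot\Theta}{\alpha}=\Omega+\frac1{\re B}\Big[I\,\im\frac{1+\Lambda}{W}-\lambda g\,\im\frac1W\Big],
\]
where $\Omega=\im(B\Lambda)/\re B=\omega+O(\sigma)$.

Integrate this over $[t,t+T]$. The last term contributes $O(\sigma^{3/2})$, since pulses have area $O(\sigma)$ and $\im(1/W)=O(\sqrt\sigma)$ while they last. On this interval every node has $W_j(t+t')=3e^{i[\phi_j(t)+\omega t']}+O(\sigma)$. The mean of the coupling term is therefore
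\[
Jd\sum_ja_{ij}[\sin(\phi_j-\phi_i+\chi)-\sin\chi]+O(\sigma dk_i).
\]
Define $\theta_i(t)=T^{-1}\int_t^{t+T}\Theta_i\,dt'-(\Omega-Jd\sin\chi)t$. Then $\theta_i-\theta_j=\phi_i-\phi_j+O(\sigma)$. Using $\sigma^{3/2}\le\eta\varepsilon$, and a prime for $d/d\tau$, we obtain for all $\tau\ge0$
\begin{equation}
\theta_i'=(k_i-1)D+\sum_ja_{ij}\sin(\theta_j-\theta_i+\chi)+k_iO(\eta).
\label{phase}
\end{equation}
The remainder contains the chaos, and we shall use nothing about it except its size.

Consider one hub, with phase $\theta_0$ and degree $k$, and let $Z=re^{i\psi}$ be the mean of $e^{i\theta_j}$ over its leaves. With $h=e^{i(\theta_0+\chi)}$ and $V=D-r\sin(\theta_0-\psi-\chi)$, Eq.~(\ref{phase}) reads
\begin{equation}
\theta_j'=\im(he^{-i\theta_j})+O(\eta),\quad
\theta_0'=k[V+O(\eta+\vartheta)].
\label{star}
\end{equation}
Take any sequence of such solutions with $\eta,\vartheta\to0$, each with its own origin of time. We have $|Z'|\le2$ and $|h|=1$. Along a subsequence, then, the distribution of the leaves at the origin converges weakly to some $\rho$, $Z$ converges locally uniformly, and $h$ converges weakly. The leaf equation is linear in $h$. By Gronwall's inequality, all leaves follow the flow $M_\tau$ of
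\begin{equation}
\zeta'=\tfrac12(h-\bar h\zeta^2),\qquad \zeta=e^{i\theta},
\label{mobius}
\end{equation}
with errors that vanish uniformly on bounded intervals. Each $M_\tau$ is a M\"obius map of the unit disk \cite{ws}, and $Z=\int M_\tau\,d\rho$. We call this a {\it limit trajectory}.

To identify the limit of $h$, let $\pi_\tau(d\theta_0)\,d\tau$ be a weak limit of the occupation measures of the hub. For smooth periodic $F$ we have $k^{-1}dF(\theta_0)/d\tau=V\,\partial F/\partial\theta_0+o(1)$, and the left side tends to zero as a distribution. Hence $V\pi_\tau$ is a constant multiple of $d\theta_0$ for almost every $\tau$. If $r<|D|$, this gives $\pi_\tau\propto d\theta_0/V$. If $r\ge|D|$, then $1/V$ is not integrable, so $\pi_\tau$ is carried by the zeros of $V$.

A hub that starts at the stable zero stays there while $r>|D|$. Indeed, the ends of a short arc around that zero move at bounded speed, whereas the hub is pushed inward at a speed of order $k$. Consequently
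\begin{equation}
h=e^{i(\psi+2\chi)}\times
\begin{cases}
\dfrac{ir\,\mathrm{sgn}D}{|D|+\sqrt{D^2-r^2}}, & r\le|D|,\\[3mm]
\dfrac{\sqrt{r^2-D^2}+iD}{r}, & r>|D|,
\end{cases}
\label{h}
\end{equation}
where the second line applies to a hub at the stable zero.

We can now prove (i). Let $0<\delta<D$. We claim that $r<\delta$ for all time, provided that $\eta$, $\vartheta$ and $r(0)$ are small enough and that {\it no arc of unit length initially holds more than half of the leaves}. Applied to every hub, the claim gives $S\le\delta+O(\eta)$, which suffices because $\delta$ is arbitrary. The idea is to run time backward from a supposed escape, and to find a majority of leaves that must always have been clustered.

If the claim is false, there is a sequence of solutions with $\eta,\vartheta,r(0)\to0$ that first reach $r=\delta$ at times $\tau_n$. Limit trajectories with $r\le\delta$ obey $|Z'|\le|h|\le r/D$ and cannot leave $r=0$, so $\tau_n\to\infty$. From here on we reverse time, which changes the sign of $h$. By Eq.~(\ref{h}), any reversed limit trajectory taken inside the intervals $[0,\tau_n]$ satisfies
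\begin{equation}
\re(h\bar Z)=\kappa|h|r,\qquad \frac r{2D}\le|h|\le\frac rD,
\label{cone}
\end{equation}
with $\kappa=\sin2\chi>0$.

We use the hyperbolic metric $2|dv|/(1-|v|^2)$ on the disk and the potential \cite{hyp}
\[
\Phi(v)=\int\ln\frac{|\zeta-v|^2}{1-|v|^2}\,d\rho(\zeta).
\]
The integrand is a Busemann function: it is convex along geodesics, and its gradient is the unit vector pointing away from $\zeta$. So $\Phi$ is convex, and at $v=M_\tau^{-1}(0)$ its gradient has norm $|\int M_\tau d\rho|=r(\tau)$. By Eq.~(\ref{mobius}), this point starts at $0$ and moves with hyperbolic speed $|h|$. Let $L$ be the length it has traveled.

The map $M_\tau$ stretches the circle at $\zeta$ by the factor $(1-|v|^2)/|\zeta-v|^2$. By Eq.~(\ref{mobius}), the logarithm of this factor changes at the rate $-\re(h\overline{M_\tau\zeta})$. Averaging over $\rho$ and using Eq.~(\ref{cone}), we get
\begin{equation}
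d\Phi/dL=\kappa r,\qquad \Phi(0)=0.
\label{climb}
\end{equation}
Moreover, $1-|v|^2=e^{-\Phi}\exp\int\ln|\zeta-v|^2d\rho$, and $|\zeta-v|\le2$. It follows that
\begin{equation}
\Big|\frac{dv}{dL}\Big|=\frac{1-|v|^2}{2}\le we^{-\Phi}
\label{key}
\end{equation}
whenever at least half of the mass of $\rho$ lies within Euclidean distance $w$ of $v$. The choice $w=2$ is always allowed.

The first step is to find the majority cluster. Take the limit trajectory with origin at $\tau_n$, which exists for all reversed times. Since $r=\delta>0$ at the origin, there is a point at some distance $L_0$ from $0$ where $\Phi=-\Phi_0<0$. Convexity gives
\[
r\ge\frac{\Phi+\Phi_0}{L+L_0}.
\]
With Eq.~(\ref{cone}) this forces $L\to\infty$. With Eq.~(\ref{climb}) it gives $\Phi+\Phi_0\ge\Phi_0(1+L/L_0)^\kappa$. Hence $\int e^{-\Phi}dL<\infty$, and by Eq.~(\ref{key}) $v$ converges to a point $v_\infty$ of the circle.

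If $\rho(\{v_\infty\})\ge1/2$, Eq.~(\ref{key}) would apply with $w=|v-v_\infty|$. Then $|d\ln w/dL|\le e^{-\Phi}$, and $w$ could not tend to zero. So $\rho(\{v_\infty\})<1/2$, and some closed arc avoiding $v_\infty$ has interior mass larger than some $q>1/2$. The stretching factor tends to zero uniformly on this arc. Thus, for any $\ell>0$ and all large $n$, a fraction at least $q$ of the leaves lies in an arc of length $\ell$ at some time in $[0,\tau_n]$.

The second step shows that such a cluster cannot dissolve in reversed time. Choose $\ell_0\le1$ with $r_1=q\cos(\ell_0/2)-(1-q)>0$, and set $w_1=e^{-1/(\kappa r_1)}$ and $\ell=\ell_0w_1^2/32$. Take any limit trajectory obeying Eq.~(\ref{cone}), and a closed arc $\mathcal A$ of length $\ell$ with $\rho(\mathcal A)\ge q$. While $|M_\tau\mathcal A|\le\ell_0$, we have $r\ge r_1$, and hence $\Phi\ge\kappa r_1L$ and $L\ge r_1\tau/(2D)$.

Apply Eq.~(\ref{key}) with $w=|v-\zeta_0|+\ell$, where $\zeta_0\in\mathcal A$. Since $w>1$ initially and $|d\ln w/dL|\le e^{-\kappa r_1L}$, we get $w\ge w_1$. All of $\mathcal A$ is then at distance at least $w_1-2\ell\ge w_1/2$ from $v$. As $1-|v|^2\le4e^{-\Phi}$, we conclude that
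\[
|M_\tau\mathcal A|\le\frac{16\ell}{w_1^2}e^{-\Phi}\le\frac{\ell_0}2e^{-\kappa r_1^2\tau/(2D)}.
\]
The length therefore never reaches $\ell_0$. It is below $\ell/2$ after a time $\tau_*$ that does not depend on the trajectory.

For all large $n$, the actual solutions then have the following property throughout $[0,\tau_n]$. Leaves that make up a fraction at least $q$, and that lie in an arc of length $\ell$, also lay in such an arc a time $\tau_*$ earlier. In between, or back to the initial time if that comes first, they lay in a unit arc. Otherwise a sequence of failures would produce a limit trajectory violating the last bound. Starting from the cluster of the first step and iterating, we find more than half of the leaves in a unit arc at the initial time. This contradiction proves (i).

We turn to (ii), setting $\vartheta=0$ if the network is a star. Define $\xi\in(-\pi/2,\pi/2)$ by $(1-\vartheta)\sin\xi=D+\vartheta\sin\chi$. Since $-\sin\chi<D<\cos2\chi$, for small $\vartheta$ this is possible, and
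\[
A_1=(1-\vartheta)\cos\xi>0,\qquad A_2=\cos(\xi+2\chi)>0.
\]
Let also $A_0=\vartheta\cos\chi$. Write $\theta_j=\tau\sin(\xi+2\chi)+u_j$ for leaves, and $\theta_l=\tau\sin(\xi+2\chi)+\xi+\chi+u_l$ for hubs. Take a small $\Delta>0$ and $\eta\le\Delta^2$. While all the $u$'s differ by at most $3\Delta$, Eq.~(\ref{phase}) gives, for a leaf $j$ of hub $l$,
\begin{align*}
u_j'&=A_2(u_l-u_j)+O(\Delta^2),\\
u_l'/k_l&=A_1(\bar u_l-u_l)+A_0[(Pu)_l-u_l]+O(\Delta^2).
\end{align*}
Here $\bar u_l$ is the mean over the leaves of $l$, and $P$ averages over hub neighbors.

Let $u^*$ solve $(A_0+A_1)u^*=A_1\bar u+A_0Pu^*$. Each $u_l^*$ is a fixed weighted mean of the leaf variables, so it moves at bounded speed. Write $\osc$ for the maximum minus the minimum. The condition on shared neighbors gives $\osc Pu^*\le(1-s)\osc u^*$. Hence $\osc u^*\le(1-s_1)\osc\bar u$, with $s_1=sA_0/(A_0+A_1)$. For a star this holds with $s_1=1$. The differences $\tilde u_l=u_l-u_l^*$ obey
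\[
\tilde u_l'/k_l=A_0(P\tilde u)_l-(A_0+A_1)\tilde u_l+O(\Delta^2).
\]

Consider the region where the leaf variables differ by at most $\Delta$ and all $|\tilde u_l|\le C\Delta^2$, with $C\Delta\le1$. If $|\tilde u_l|=C\Delta^2$, then $|\tilde u_l|'/k_l\le-A_1C\Delta^2+O(\Delta^2)$, which is negative for a large constant $C$. If two leaves differ by $\Delta$, their difference changes at a rate at most $-A_2s_1\Delta+O(C\Delta^2)$, which is negative for small $\Delta$. The region is therefore forward invariant. In it $S\ge1-\Delta-O(\eta)$, which proves (ii).

For (iii) we use covering relations \cite{zgl} for all nodes at once. When $\omega\le1.18$ we have $b<1/200$. If $X\le0.8$ and $Y\le0.05$, Eq.~(\ref{map}) gives $\hat Y\le0.044+O(\eta)<0.05$. Up to $O(\eta)$, it also gives
\begin{align*}
X=-1.1&\Rightarrow\hat X\le-0.1, & X=-0.1&\Rightarrow\hat X\ge0.85,\\
X=0&\Rightarrow\hat X\ge0.95, & X=0.8&\Rightarrow\hat X\le-1.7.
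\end{align*}
Whatever the other nodes do, the ends of $E_0$ land strictly on opposite sides of $E_1$. Likewise, the ends of $E_1$ land strictly on opposite sides of both intervals.

The sets found in (i) and (ii) restrict only the initial phases, and both allow phases bounded away from $\phi=0$. In (i), for instance, one can divide the leaves of each hub evenly among three equidistant phases. Fix such phases, set $z_i(0)=0$, and let each $|W_i(0)|$ range over $[3-3U,3+U]$. At the lower end the first peak of node $i$ lies below $E_0$, and at the upper end it lies above $E_1$.

Let $\Psi_i^{(n)}$ be the affine function of the $n$th peak of node $i$ that maps its assigned interval onto $[-1,1]$. Choose the orientations recursively, so that $\Psi_i^{(n)}=\pm1$ forces $\pm\Psi_i^{(n+1)}>1$ when the earlier peaks are in their intervals. Given $n_0$, stop at the first $n\le n_0$ with $|\Psi_i^{(n)}|\ge1$, or at $n_0$ if there is none. Let $\Psi_i$ be the value reached, clipped to $[-1,1]$.

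By the choice of orientations, $\Psi_i$ is continuous on the box of initial amplitudes. It has opposite signs on the two $i$th faces. The Poincar\'e--Miranda theorem \cite{miranda} states that $N$ such functions have a common zero. At that zero, every node follows its itinerary for $n_0$ peaks. Compactness of the box lets $n_0\to\infty$, which proves (iii).

Finally, for (iv), M\"obius maps preserve the family of Poisson densities, on which $\int\zeta^2d\rho=Z^2$ \cite{ws,oa}. On the limit trajectory, Eq.~(\ref{mobius}) therefore gives
\begin{equation}
r'=\tfrac12(1-r^2)\re(he^{-i\psi}).
\label{r}
\end{equation}
By Eq.~(\ref{h}), the right side has the sign of $-D$ for $0<r\le|D|$. For $|D|<r<1$ it has the sign of
\[
\cos2\chi\,\sqrt{r^2-D^2}-D\sin2\chi,
\]
which changes only at $r=r_*$, and only if $r_*>0$.

Just above $r=|D|$, both zeros of $V$ give the sign of $-D$. So if $D<0$ and $r_0>|D|$, then $r$ stays above $|D|$. If $D>0$, then $r$ can cross $D$ only downward. In both cases Eq.~(\ref{h}) remains valid throughout.

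For $\omega<1$ we have $\cos2\chi>0$, so $r\to0$ when $r_0<r_*$, and $r\to1$ when $r_0>r_*$. For $\omega>1$ we have $\cos2\chi<0$, and $r\to\min\{1,\max(0,r_*)\}$. As $\eta\to0$, $S$ follows this solution on every bounded interval of $\tau$.

If $r\to0$, the density becomes nearly uniform, and the claim proved for (i) takes over at a finite time. If $r\to1$, then at a finite time the hub and all but a fraction $\Delta^2$ of the leaves lie in the region used for (ii). The other leaves add only $O(\Delta^2)$ to the hub equation, so that argument takes over. This completes the proof.

Without its remainder, Eq.~(\ref{phase}) on a star is the model of Ref.~\cite{xu}, with a detuning that depends on the coupling. The conditions $D=0$ and $D=\cos2\chi$ agree with the large-star limits of the thresholds found there. The intermediate branch for $\omega>1$ resembles the partial synchrony of Ref.~\cite{rp}.

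Because only the size of the remainder was used, the result is robust. It still holds if each $\alpha_i$ has a mismatch of size $\eta\varepsilon$, and each $I_i$ receives an arbitrary continuous disturbance of that size. In (i)--(iii), one $\eta$ also serves for all $D$ in a compact set avoiding $0$ and $\cos2\chi$, since the estimates are locally uniform and $D$ may vary along the sequences used for (i). For $\omega<1$, a single network of fixed units is thus bistable over a whole interval of couplings.

In conclusion, we have proved that networks of piecewise R\"ossler oscillators synchronize explosively, with permanent hysteresis, explicit critical couplings, and a change of order on stars at $\omega=1$. The delayed response of the variable $z$ supplies the phase lag $\chi$. Because of this lag, a drifting hub disperses its leaves, while the coupling slows the hub down until it resonates with them at $d_f$.

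The theorem is asymptotic and gives no numerical value for $\eta$. It does not cover the six-node experiment or the configuration-model graphs of Ref.~\cite{leyva}, nor the change of order with $R$ seen there at finite $\sigma$. The chaos we establish is topological, with amplitude fluctuations of order $\sigma$, and we do not claim that almost every orbit is chaotic. The change of order at $\beta=1+\Gamma^2$ is a prediction that could be tested on large stars of the same circuits.

\end{document}
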